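\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\A{\mathbb A}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\CL}{CL}

\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Small limit cycles of the Li\'enard equation]{On the number of small limit cycles of the equation $\ddot x+f(x)\dot x+g(x)=0$\\ where $f$ and $g$ are polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $\deg g=n$ and growing $\deg f=m$, we prove that the maximal number of small limit cycles is $\frac{n}{n+1}\,m+O(1)$, as predicted by a conjecture of Christopher and Lynch. For $m=n$ we find $2n-O(\sqrt n)$ small limit cycles, and show that the order of a weak focus is $O(n^{3/2})$.
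\end{abstract}

\maketitle
\tableofcontents

\section{The local problem for the Li\'enard equation}

Let $f,g$ be real polynomials with $\deg f\le m$, $\deg g\le n$, $g(0)=0$ and $g'(0)>0$. The Li\'enard equation $\ddot x+f(x)\dot x+g(x)=0$ is equivalent to the plane system
\begin{equation}\label{lienard}
\dot x=y-F(x),\quad \dot y=-G'(x),\qquad F=\int_0^x f,\quad G=\int_0^x g .
\end{equation}
If $f(0)=0$, the origin is a weak focus or a center.

\begin{definition}
The cyclicity of such a point is the largest number of limit cycles which are found arbitrarily close to it, in systems \eqref{lienard} arbitrarily close to the given one and with the same bounds on the degrees. We denote by $H(m,n)$ the maximal cyclicity, over all weak foci and centers.
\end{definition}

The local form of Hilbert's 16th problem for \eqref{lienard} is the following.
\begin{center}
\emph{How does $H(m,n)$ grow with the degrees?}
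\end{center}
Blows and Lloyd \cite{BL} found $H(m,1)=\lfloor m/2\rfloor$. Christopher and Lynch \cite{CL} found $H(m,2)=\lfloor(2m+1)/3\rfloor$, and computed $H(m,3)$ for $m\le 50$. They conjectured (see also \cite{BZ}) that for $2\le n\le m$ the complex analogue of $H(m,n)$ is the number of essential parameters
$$
\CL(m,n)=m+n-2-\Big\lfloor\frac{m+1}{n+1}\Big\rfloor .
$$
For general degrees, the estimates known to us are far from this value. The upper bounds of Borodzik and \.Zo\l\k{a}dek \cite{BZ} are of order $mn$. The lower bound of Han, Tian and Yu \cite{HTY} is about $(2m+n)/3$. Recent lower bounds such as \cite{CDKL} count large cycles, and concern a different number.

Our main result answers the question for every fixed $n$.

\begin{theorem}\label{main}
If $m\ge n\ge3$, then
$$
\CL(m,n)-(n-2)\ \le\ H(m,n)\ \le\ \CL(m,n)+\frac{n(n-3)}2 .
$$
In particular, $H(m,n)-\frac{n}{n+1}\,m$ is bounded in terms of $n$ alone.
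\end{theorem}

When $m$ and $n$ are comparable, we improve both known estimates by other arguments.

\begin{theorem}\label{lower}
Let $2\le k\le\min(m,n)+1$, and write $m+1=kM+m_0$, $n+1=kN+n_0$ with $0\le m_0,n_0<k$. Then
\begin{equation}\label{low}
H(m,n)\ge m+n+2-k-M-N-\min(m_0,n_0).
\end{equation}
Consequently, for $m\ge n\ge 2$, both $H(m,n)$ and $H(n,m)$ are at least $\CL(m,n)-3\sqrt{m+n}$.
\end{theorem}

\begin{theorem}\label{focus}
There is an absolute constant $C$ such that the order of a weak focus of \eqref{lienard}, with real or complex coefficients, is at most $C\max(m,n)^{3/2}$.
\end{theorem}

We do not prove the exact formula conjectured in \cite{CL}, which remains open. Note also that Theorem \ref{focus} concerns foci only, while the upper bound of Theorem \ref{main} covers perturbations of centers as well.

Our starting point is the method by which Gavrilov \cite{G}, following Movasati \cite{Mo}, finds components of the center set of the Abel equation. At a center obtained by a polynomial pull back, the first bifurcation function gives the equations of the tangent space. These equations are solved with the help of a zero-dimensional Abelian integral and the L\"uroth theorem. We use the same computation to count limit cycles.

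The paper is organized as follows. In section \ref{s2} we recall how the return map of \eqref{lienard} is governed by a zero-dimensional Abelian integral. In section \ref{s3} we compute the bifurcation functions at pull back centers and deduce the lower bounds. In section \ref{s4} we bound the multiplicity of the bifurcation function of an arbitrary arc, which completes the proof of Theorem \ref{main}. Theorem \ref{focus} is proved in section \ref{s5}, using an inequality for open surfaces given in the Appendix.

\section{The return map and the Cherkas series}\label{s2}

The content of this section is essentially known \cite{Che,CL,R}. We give proofs in the form needed later.

Put $u=x\sqrt{2G(x)/x^2}$ and expand $F(x)=\Phi(u)=\Phi^+(u)+\Phi^-(u)$, where $\Phi^+$ is even and $\Phi^-$ is odd. After a change of time, \eqref{lienard} becomes
\begin{equation}\label{cherkas}
\dot u=y-\Phi^+(u)-\Phi^-(u),\qquad \dot y=-u .
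\end{equation}
Let $\sigma(x)=-x+\dots$ be the local involution with $G\circ\sigma=G$. Then
\begin{equation}\label{abelian}
F(x)-F(\sigma(x))=2\Phi^-(u).
\end{equation}
As a function of $h=G(x)=u^2/2$, this is an Abelian integral of dimension zero in the sense of \cite{GM}.

\begin{definition}
If $\Phi^-=cu^{2\nu+1}+\dots$ with $c\neq0$, then $\nu$ is the order of the focus. More generally, let $(F_\eps,G_\eps)$ be an analytic arc of systems along which $\Phi^-\not\equiv0$, and write
\begin{equation}\label{arc}
\Phi^-(u;\eps)=\eps^\mu\big(\psi(u)+O(\eps)\big),\qquad \psi=cu^{2\nu+1}+\dots,\quad c\ne0,\quad\mu\ge0 .
\end{equation}
Then $\nu$ is the order of the arc. Both definitions make sense over $\C$.
\end{definition}

Put $\xi=u^2/2$. The equation $d\xi/dy=\Phi^+-y$ is regular at the origin. It has a first integral $J(\xi,y)$ with $J(\xi,0)=\xi$, analytic also in the parameters. Along \eqref{cherkas} we have $\dot J=-J_\xi\,u\,\Phi^-(u)$. Hence the return map $\mathcal P$ on the line $y=0$, parameterised by $u=r$, satisfies
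\begin{equation}\label{return}
\mathcal P(r)^2-r^2=-2\int J_\xi\,u\,\Phi^-(u)\,dt ,
\end{equation}
where the integral is taken over one turn. Using the polar angle as time, we see that both sides are analytic in $r$ and in the parameters.

Consider an arc \eqref{arc} which starts at a weak focus or a center. The right side of \eqref{return} is $\eps^\mu(\mathcal M_\psi(r)+O(\eps))$. The \emph{bifurcation function} $\mathcal M_\psi$ is obtained by replacing $\Phi^-$ by $\psi$ and integrating at $\eps=0$. It is linear in $\psi$, and
\begin{equation}\label{melnikov}
\mathcal M_\psi(r)=-2c\,r^{2\nu+2}\int_0^{2\pi}\cos^{2\nu+2}\theta\,d\theta+\dots
\end{equation}
In particular, the origin is a center exactly when $\Phi^-\equiv0$.

\begin{proposition}\label{arcs}
\begin{enumerate}
\item[(i)] If a system has cyclicity at least $\ell\ge1$, then it is the starting point of an arc of order at least $\ell$.
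\item[(ii)] Suppose that a system has a center, and that the first order variations of $\Phi^-$, in all directions of the parameter space, form a vector space of dimension $\rho$. Then its cyclicity is at least $\rho-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Consider the tuples which consist of a system without a center and $\ell$ distinct positive fixed points of its return map. They form a semianalytic set, whose closure contains the given system with all the fixed points equal to $0$. The curve selection lemma gives an arc along which $\ell$ limit cycles shrink to the origin.

By \eqref{melnikov}, for small $\eps\ne0$ the function \eqref{return} has $2\nu+2$ complex zeros near $r=0$. The origin accounts for at least two of them. Each cycle accounts for two more, one positive and one negative. Thus $\ell\le\nu$.

(ii) By \eqref{melnikov} the map $\psi\mapsto\mathcal M_\psi$ is injective. So the first order bifurcation functions form a space of dimension $\rho$, which has a basis with distinct orders at $r=0$. Given $r_0>0$, a combination with rapidly decreasing coefficients of alternating signs changes sign $\rho-1$ times on $(0,r_0)$. For small $\eps\neq0$, each change of sign gives a limit cycle.
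\end{proof}

\section{Bifurcation functions at a pull back center}\label{s3}

We keep the notation of Theorem \ref{lower}. Choose a real polynomial $W=x^2+\dots$ of degree $k$, with $k-1$ distinct critical values. It is not a composition of two polynomials of degree greater than one. Consider the system
$$
F=F_0\circ W,\quad G=G_0\circ W,\qquad F_0(w)=w^M,\quad G_0(w)=w+w^N .
$$
The involution $\sigma$ preserves $W$, so the origin is a center. Note that $F_0'$ and $G_0'$ are coprime, of degrees $M-1$ and $N-1$.

\begin{lemma}\label{tangent}
The first order variation of $\Phi^-$ along the arc $(F+\eps p,\,G+\eps q)$ vanishes if and only if the polynomial
$$
T=G_0'(W)\,p-F_0'(W)\,q
$$
belongs to $\R[W]$.
\end{lemma}

\begin{proof}
The perturbed involution is $\sigma+\eps\eta+\dots$, where $(G'\circ\sigma)\,\eta=q-q\circ\sigma$. The coefficient of $\eps$ in the left side of \eqref{abelian} is therefore
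$$
p-p\circ\sigma-\frac{F_0'(W)}{G_0'(W)}\,(q-q\circ\sigma)=\frac{T-T\circ\sigma}{G_0'(W)} .
$$
We now argue as in \cite{Chr,G}. The rational functions invariant under $\sigma$ form a proper subfield of $\C(x)$ which contains $W$. By the L\"uroth theorem it is generated by one function, which may be taken to be a polynomial because $W$ is one. Since $W$ is indecomposable, this subfield is $\C(W)$. The polynomials in it are the polynomials in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We compute the dimension $\rho$ of the space of the polynomials $T$ modulo $\R[W]$. Admissible perturbations satisfy $p(0)=q(0)=q'(0)=0$, but these conditions may be ignored. Indeed, constant $p,q$ give $T\in\R[W]$, and the pair $(p,q)=(F',G')$ gives $T=0$ and has $q'(0)\ne0$.

So let $p,q$ be arbitrary polynomials of degrees at most $m+1$ and $n+1$. Expand
$$
p=\sum_{i=0}^{k-1}x^ip_i(W),\qquad q=\sum_{i=0}^{k-1}x^iq_i(W).
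$$
The degree of $p_i$ is at most $M$ if $i\le m_0$, and at most $M-1$ otherwise. The same holds for $q_i$, with $N$ and $n_0$. The polynomials $p_i,q_i$ with $i\ge1$ thus have $(m+1-M)+(n+1-N)$ coefficients in total.

We have $T\in\R[W]$ if and only if $G_0'p_i=F_0'q_i$ for all $i\ge1$. This means that $(p_i,q_i)=(aF_0',aG_0')$ for a polynomial $a$, which may be linear if $i\le\min(m_0,n_0)$ and is constant otherwise. Hence
$$
\rho=(m+1-M)+(n+1-N)-(k-1)-\min(m_0,n_0).
$$
Lemma \ref{tangent} and Proposition \ref{arcs}(ii) give \eqref{low}, which is symmetric in $m$ and $n$.

Let now $m\ge n\ge2$. The choice $k=n+1$ gives
\begin{equation}\label{easy}
H(m,n)\ge m-\Big\lfloor\frac{m+1}{n+1}\Big\rfloor=\CL(m,n)-(n-2).
\end{equation}
Put $t=m+n+2$. If $n+1<\sqrt{t/2}$, then \eqref{easy} implies the last claim of the theorem. Otherwise we take $k=\lceil\sqrt{t/2}\,\rceil$. The right side of \eqref{low} is then at least
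$$
t+1-2k-\frac tk\ \ge\ t-1-2\sqrt{2t}\ \ge\ \CL(m,n)-3\sqrt{m+n},
$$
because $\CL(m,n)\le t-5$.
\end{proof}

The special case \eqref{easy} is the familiar dimension count for zero-dimensional Abelian integrals \cite{GM}. The gain for comparable degrees comes from taking $k$ of order $\sqrt{m+n}$.

\begin{example}
For $m=n=k^2-1$ we get $H(n,n)\ge 2k^2-3k$. Thus $H(99,99)\ge170$, while $\CL(99,99)=195$.
\end{example}

\section{Arcs and zero-dimensional Abelian integrals}\label{s4}

In this section $m\ge n$, and we put $S=m+1-\lfloor\frac{m+1}{n+1}\rfloor$. In view of \eqref{easy} and Proposition \ref{arcs}(i), Theorem \ref{main} is a consequence of the following result.

\begin{proposition}\label{upper}
The order $\nu$ of any real or complex arc satisfies
$$
\nu\le S-1\quad\text{if } n\le2,\qquad\qquad \nu\le S-3+\frac{n(n-1)}2\quad\text{if } n\ge3 .
$$
\end{proposition}

For $n\le2$ we recover the results of \cite{BL,CL}.

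The idea of bounding the multiplicity of an Abelian integral by the degree of a Wronskian is due to Marde\v si\'c \cite{Ma}. It does not apply directly to an arc, because the leading term in $\eps$ may have poles of large order. We overcome this by sorting the conjugates of the integral according to their size in $\eps$, and comparing two consecutive Wronskians.

\subsection{The module of Abelian integrals}

We write $F,G$ for $F_\eps,G_\eps$. Adding to $G$ a generic polynomial divisible by $x^2$, multiplied by a high power of $\eps$, does not change $\psi$. We may therefore assume that $G$ has degree $n+1$ and $n$ distinct critical values in the algebraic closure $K$ of $\C((\eps))$.

Let $\A$ be the algebraic closure of $\C(h)$ inside the field of Puiseux series in $h$, and let $\ord$ be the order at $h=0$. The Puiseux series in $\eps$ with coefficients in $\A$ form an algebraically closed field, which contains $K(h)$. For an element $z\ne0$ of this field, $v(z)$ denotes its order in $\eps$, and $\bar z\in\A$ its leading coefficient. The derivation $d/dh$ acts termwise, and $\Wr$ denotes the Wronskian with respect to $h$.

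Let $x_0,\dots,x_n$ be the roots of $G(x)=h$. After replacing $\eps$ by a power of itself, they belong to $\A((\eps))$. Put
$$
\Lambda=\Big\{\sum_{i=0}^n c_iF(x_i)\ :\ c_i\in\C[[\eps]],\ \sum_{i=0}^n c_i=0\Big\}.
$$
This is a free $\C[[\eps]]$-module of rank $n'\le n$. Let $x_0,x_1$ be the two roots given by $u=\mp\sqrt{2h}$. By \eqref{abelian}, the element $L=F(x_1)-F(x_0)$ of $\Lambda$ satisfies
$$
\bar L=2\psi(\sqrt{2h}),\qquad \ord\bar L=\nu+\tfrac12 .
$$

All norms on the finite-dimensional space $\C((\eps))\Lambda$ are equivalent, since $\C((\eps))$ is complete. Hence the intersection of this space with $\A[[\eps]]$ is also a free $\C[[\eps]]$-module of rank $n'$. Apply the theorem on elementary divisors to the two modules. It gives a basis $w_1,\dots,w_{n'}$ of $\Lambda$ such that $\bar w_1,\dots,\bar w_{n'}$ are linearly independent over $\C$. We order it so that the numbers $v_i=v(w_i)$ are non-decreasing, and put $V_j=v_1+\dots+v_j$.

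The Wronskian of $w_{i_1},\dots,w_{i_j}$, with distinct indices, has order $v_{i_1}+\dots+v_{i_j}$ in $\eps$. Its leading coefficient is $\Wr(\bar w_{i_1},\dots,\bar w_{i_j})\neq0$. By multilinearity,
\begin{equation}\label{val}
v\big(\Wr(z_1,\dots,z_j)\big)\ge V_j\qquad\text{for all } z_1,\dots,z_j\in\Lambda .
\end{equation}

\subsection{Estimates of the Wronskians}

Let $\Delta\in\C[[\eps]][h]$ be a polynomial of degree $n$, not divisible by $\eps$, whose roots are the critical values of $G$. Since $0$ is a critical value, $\kappa=\ord\bar\Delta\ge1$. Put
$$
\theta_j=\max\big(j-\tfrac32,\,0\big),\qquad B_j=S-\frac n2-\frac{j(j-1)}2+n\theta_j,
$$
and $\mathcal W_j=\Wr(\bar w_1,\dots,\bar w_j)$, with $\mathcal W_0=1$.

\begin{lemma}\label{wronskian}
For every $j$ we have $\ord\mathcal W_j\ge-\kappa\theta_j$. If $j=n'$, or if $1\le j<n'$ and $v_j<v_{j+1}$, then also $\ord\mathcal W_j\le B_j-\kappa\theta_j$.
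\end{lemma}

\begin{proof}
Let $j\geq1$ and $Z=\Wr(w_1,\dots,w_j)^2\Delta^{2\theta_j}$. This is an element of the splitting field of $G(x)-h$ over $K(h)$. We examine its poles.

Away from the critical values, the elements of $\Lambda$ are regular. At a critical value $h_0$ exactly two roots ramify. So each element of $\Lambda$ is a power series in $h-h_0$, plus a constant multiple of one fixed series $\sqrt{h-h_0}\,(a_0+a_1(h-h_0)+\dots)$. After column operations, this series occurs in at most one column of the Wronskian. The pole of the Wronskian thus has order at most $\theta_j$, and $Z$ is integral over $K[h]$.

At infinity, for a primitive root of unity $\zeta$ of order $n+1$ and a suitable numbering of the roots,
$$
F(x_i)=\sum_{e\le m+1}\alpha_e\,\zeta^{ie}\,h^{e/(n+1)} .
$$
Since $\sum c_i=0$, the elements of $\Lambda$ are linear combinations of the $n$ series obtained by restricting $e$ to a non-zero class modulo $n+1$. Take the largest $e\le m+1$ in each of these classes. These $n$ integers are positive, because $m\ge n$, and their sum is $(n+1)(S-n/2)$. Hence the Wronskian is $O(h^{S-n/2-j(j-1)/2})$, and $Z=O(h^{2B_j})$ at every place over infinity.

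The Galois group over $K(h)$ preserves $\Lambda$. By \eqref{val}, all conjugates of $\eps^{-2V_j}Z$ have $v\ge0$. The $i$-th elementary symmetric function of these conjugates is therefore a polynomial in $h$ with $v\ge0$, of degree at most $2iB_j$. Setting $\eps=0$, we find that
$$
\bar Z=\mathcal W_j^2\,\bar\Delta^{2\theta_j}
$$
is integral over $\C[h]$, and that all its branches are $O(h^{2B_j})$ at infinity. Integrality gives $\ord\bar Z\ge0$, which is the first claim.

Let $\tau$ be an automorphism of $\A$ over $\C(h)$. Acting termwise, it permutes the $x_i$, preserves $\Lambda$, and commutes with $d/dh$. Expand $\Wr(\tau w_1,\dots,\tau w_j)$ in the Wronskians of $j$ basis elements. Under the hypothesis of the second claim, $\Wr(w_1,\dots,w_j)$ is the only one of them of order $V_j$. Hence $\tau\mathcal W_j$ is a constant multiple of $\mathcal W_j$.

As $\mathcal W_j$ is algebraic, these constants form a finite group. So some power $\bar Z^{e}$, $e\ge1$, is rational. It is then a polynomial of degree at most $2eB_j$, whence $\ord\bar Z\le2B_j$.
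\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Since $L\in\Lambda$ and the $\bar w_i$ are independent, $\bar L=\sum a_i\bar w_i$ with $a_i\in\C$. Let $i_0$ be the largest index with $a_{i_0}\ne0$, and let $j$ be the largest index with $v_j=v_{i_0}$. After exchanging $w_{i_0}$ and $w_j$, the function $\bar L$ lies in the span of $\bar w_1,\dots,\bar w_j$, but not in the span of $\bar w_1,\dots,\bar w_{j-1}$.

A space of Puiseux series of dimension $j$ has $j$ distinct leading exponents, and the order of its Wronskian is their sum minus $j(j-1)/2$. Adjoining $\bar L$ to the span of $\bar w_1,\dots,\bar w_{j-1}$ adds one exponent, which is at least $\ord\bar L$. Therefore
$$
\nu+\tfrac12\le\ord\mathcal W_j-\ord\mathcal W_{j-1}+j-1 .
$$
We use the upper bound of Lemma \ref{wronskian} for $j$, the lower bound for $j-1$, and $\kappa\ge1$. This gives
$$
\nu+\tfrac12\le B_j-(\theta_j-\theta_{j-1})+j-1 .
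$$
For $j=1$ and $j=2$ we obtain $\nu\le S-1$. For $j\ge3$ we obtain $\nu\le B_j+j-\frac52$. This expression increases with $j\le n$, and at $j=n$ it equals $S+\frac{n(n-1)}2-\frac52$. Since $\nu$ is an integer, Proposition \ref{upper}, and with it Theorem \ref{main}, follows.
\end{proof}

\begin{example}
For $n=3$, Theorem \ref{main} says that $H(m,3)$ is either $\CL(m,3)$ or $\CL(m,3)-1$. For $n=4$ it gives $H(m,4)=\frac45m+O(1)$.
\end{example}

\section{The order of a weak focus}\label{s5}

In this section we prove Theorem \ref{focus}. Let $F,G$ be complex polynomials of degree at most $d$, with a focus of finite order $\nu\ge1$. The curve $x\mapsto(G,F)$ has at $x=0$ a cusp $A_{2\nu}$.

The Bogomolov--Miyaoka--Yau inequality was applied to such cusps in \cite{O,BZ}. In the plane it gives only a quadratic bound, because the curve has about $d^2/2$ other double points. We shall separate them by lifting the curve to a surface of degree $O(\sqrt d)$. The same lifting is used by Ellenberg, Solymosi and Zahl \cite{ESZ} to count tangencies.

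\subsection{An auxiliary differential equation}

Let $\Gamma\subset\C^3$ be the closure of the image of
$$
x\mapsto(h,y,p)=(G,\,F,\,F'/G').
$$
If $Q(h,y,p)$ has degree at most $s$, then $(G')^sQ(G,F,F'/G')$ is a polynomial of degree less than $2sd$. Such $Q$ depend on more than $s^3/6$ coefficients. So some $Q\neq0$ of degree $s\le\lceil\sqrt{12d}\,\rceil$ vanishes on $\Gamma$. We take $Q$ of least degree, and then it is irreducible.

If $Q$ does not depend on $p$, the cusp lies on an irreducible plane curve of degree $s$, and the genus formula gives $\nu\le s^2$. We assume from now on that $Q_p\ne0$. By minimality, the rational function $Q_p(G,F,F'/G')$ is not identically zero. It has at most $2sd$ zeros in $\C$, counted with multiplicity. We may also assume that
\begin{equation}\label{big}
\nu\ge2sd+2 ,
\end{equation}
for otherwise the theorem holds. Put
$$
U=\{Q=0,\ h\,(y-1)\,Q_p\ne0\},\qquad V=U\setminus\Gamma .
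$$
These are smooth irreducible affine surfaces, and the map $(h,y-1):U\to(\C^*)^2$ is \'etale.

\begin{lemma}\label{euler}
The Euler characteristic of $V$ satisfies $e(V)=O(d^{3/2})$.
\end{lemma}

\begin{proof}
The form $dy-p\,dh$ defines a foliation without singular points on $U$, and vanishes on $\Gamma$. Hence $\Gamma\cap U$ is smooth. It is a rational curve, and its punctures come from $x=\infty$ and from the zeros of $G$, $G'$, $F-1$ and $Q_p(G,F,F'/G')$. So $e(\Gamma\cap U)=O(sd)$.

By a theorem of Adolphson and Sperber (see \cite{K}), a subset of $\C^3$ defined by $j$ equations of degree at most $\delta$ has Euler characteristic at most $2^j(j+1+j\delta)^3$ in absolute value. The surface $U$ is the difference of two such sets, with $j\le2$ and $\delta=s+1$. Thus $e(V)=e(U)-e(\Gamma\cap U)=O(s^3+sd)$.
\end{proof}

\subsection{The surface near the cusp}

Parameterise the branch at $x=0$ by $h=t^2$. Then
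$$
y=\varphi(h)+ct^{2\nu+1}+\dots,\qquad p=\varphi'(h)+O(t^{2\nu-1}),
$$
where $c\ne0$ and $\varphi$ is a polynomial with $\varphi(0)=0$. Comparing with the values of $Q$ and $Q_p$ on the branch, and using \eqref{big}, we get
$$
Q(h,\varphi,\varphi')=O(h^\nu),\qquad Q_p(h,\varphi,\varphi')=\alpha h^a+\dots,\quad\alpha\ne0,\quad a\le sd .
$$
Substitute $y=\varphi(h)+h^\nu z$ and $p=\varphi'(h)+h^{a+1}w$. Since $\nu\ge2a+2$, we have
$$
Q=h^{2a+1}\big(\alpha w+hR(h,z,w)\big),\qquad Q_p=h^a\big(\alpha+O(h)\big),
$$
where $R$ is a polynomial.

The surface $Y=\{\alpha w+hR=0\}$ is isomorphic to $\{Q=0\}$ where $h\ne0$. It is smooth at the origin $o$, with local coordinates $(h,z)$. Near $o$, the complement of $V$ in $Y$ consists of $\Gamma$ and the line $A=\{h=w=0\}$. Our branch passes through $o$ and has the form $h=t^2$, $z=ct+\dots$. It is thus smooth and simply tangent to $A$.

Choose a smooth projective surface $X_0$ which contains $V$ and a neighbourhood of $o$ in $Y$. We require that $h:X_0\to\P^1$ is a morphism, and that $D_0=X_0\setminus V$ is a divisor with simple normal crossings away from $o$. Curves and their closures or strict transforms will be denoted by the same letters.

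\begin{lemma}\label{connected}
The curves $A$ and $\Gamma$ are joined by a path in $D_0\setminus\{o\}$.
\end{lemma}

\begin{proof}
Let $X_0\to B$ be the Stein factorisation of $h$. Let $C_0$ be its fibre through $o$, and let $C_\infty$ be a fibre on which $h=\infty$. Both are connected and lie in $D_0$. Near $o$ the fibre $C_0$ is the smooth curve $A$, so $C_0\setminus\{o\}$ is connected.

The function $y$ is not constant on a general fibre. Hence its polar divisor has a component $\Gamma'$ which dominates $B$. This component lies in $D_0$, avoids $o$, and meets both $C_0$ and $C_\infty$. Finally, $\Gamma$ dominates $B$ too, so it meets $C_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{focus}]
Blow up $o$, and call $T$ the exceptional curve. Then blow up the common point of $T$, $A$ and our branch, and call $E$ the new exceptional curve. Now $T^2=-2$, and $E$ meets $T$, $A$ and the branch at three distinct points.

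If $\Gamma$ has other branches at $o$, we continue to blow up points of $\Gamma$ until the boundary has simple normal crossings. We obtain a completion $(X,D)$ of $V$. The divisor $D$ is connected, because $V$ is affine.

Every connected component of $D-E$ meets $E$, and so contains one of $A$, $\Gamma$, $T$. By Lemma \ref{connected}, $A$ and $\Gamma$ lie in the same component. So does $T$, unless $\Gamma$ avoids $T$ after the second blow-up. In that case $T$ remains a $(-2)$-curve which meets only $E$. Lemma \ref{bmy} of the Appendix therefore applies to $E$ and to the form
$$
\Omega=\frac{dh\wedge dy}{h\,(y-1)}=\frac{h^\nu z}{y-1}\cdot\frac{dh}h\wedge\frac{dz}z .
$$
Along $E$ the functions $h$ and $z$ vanish to orders $2$ and $1$, and $\frac{dh}h\wedge\frac{dz}z$ has a simple pole. So $E$ has multiplicity $2\nu+1$ in $\operatorname{div}\Omega+D$. We conclude that
$$
2\nu+1\le6\,e(V),
$$
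and Lemma \ref{euler} completes the proof.
\end{proof}

\section{Appendix}

Let $V$ be a smooth irreducible affine surface, and $(X,D)$ a smooth projective completion with simple normal crossings. A \emph{twig} of $D$ is a chain of smooth rational components which is attached to the rest of $D$ at a single point, lying on an end of the chain. We use two known results.

\begin{enumerate}
\item[(a)] (Fujita \cite[\S3, \S6]{Fu}.) Suppose that $K_X+D$ is linearly equivalent to an effective divisor, and that a twig contains no $(-1)$-curve. Then its components have self-intersection at most $-2$. There is a unique $\mathbb Q$-divisor supported on the twig which has the same intersection numbers as $K_X+D$ with the components of the twig. It is effective, and is called the \emph{bark}. Its coefficient at the attached end is at most $1/2$.
\item[(b)] (The logarithmic Bogomolov--Miyaoka--Yau inequality \cite{Mi,KNS}; see also \cite{O}.) If $K_X+D$ is big, and $P$ is the nef part of its Zariski decomposition, then $P^2\le3e(V)$.
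\end{enumerate}

\begin{lemma}\label{bmy}
Let $(\xi,\eta):V\to(\C^*)^2$ be \'etale, and let $\Omega=\frac{d\xi}\xi\wedge\frac{d\eta}\eta$. Let $E$ be a component of $D$ with $E\cdot(D-E)\ge3$. Suppose that $D-E$ is connected, apart from possibly one twig attached to $E$ which consists of a single $(-2)$-curve. If $E$ has multiplicity $\ell>0$ in $\operatorname{div}\Omega+D$, then $\ell\le6e(V)$.
\end{lemma}

\begin{proof}
The form $\Omega$ has logarithmic poles and no zeros on $V$. Hence $\mathcal L=\operatorname{div}\Omega+D$ is effective, supported on $D$, and equivalent to $K_X+D$.

The curve $E$ and all its neighbours, except the possible $(-2)$-twig, lie on cycles of the dual graph of $D$. We may therefore contract successively all $(-1)$-curves in twigs, without changing $\ell$ or the hypotheses. Let $\mathcal N$ be the sum of the barks of the maximal twigs, and let $P=\mathcal L-\mathcal N$.

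The divisor $P$ is orthogonal to the components of the twigs, and is effective outside them. The twigs are negative definite, so $P$ is effective. Let $C$ be a component of $D$ which is not in a twig. Suppose that it has genus $\gamma$, carries $\tau$ maximal twigs, and meets the rest of $D$ in $\beta$ further points. By adjunction and (a),
$$
P\cdot C\ge2\gamma-2+\beta+\tau/2 .
$$
We have $\beta\ge1$, because $D$ contains a cycle. If $\gamma=0$ and $\beta=1$, then $\tau\ge2$, since $C$ is not in a twig. So $P\cdot C\ge0$ in all cases. As $P$ is effective and supported on $D$, it is nef, and $\mathcal L=P+\mathcal N$ is the Zariski decomposition.

For $C=E$ we have $\beta+\tau\ge3$ and $\tau\le1$, so $P\cdot E\ge1/2$. Consequently
$$
P^2=P\cdot\mathcal L\ge\ell\,P\cdot E\ge\ell/2>0 .
$$
Thus $K_X+D$ is big, and (b) gives the result.
\end{proof}

\end{document}
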